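# Milanov's genus-zero formula by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanov found a closed formula for the genus-zero permutation-equivariant K-theoretic Gromov–Witten invariants of a point, and proved it by solving an integrable hierarchy. We give a short direct proof. Partial fractions provide a basis of the relevant cohomology groups which the symmetric group permutes, and the formula counts the fixed basis elements.

## 1. Statement and background

We work over $\mathbb C$ and put $\mathbb N=\{0,1,2,\dots\}$. Let $\overline M_N$ be the moduli space of stable genus-zero curves $(C;p_1,\dots,p_N)$, and let $L_i$ be the line bundle with fibre $T^*_{p_i}C$.

Fix $m\ge3$. For $d\in\mathbb N^m$ write $L^d=L_1^{d_1}\otimes\cdots\otimes L_m^{d_m}$ and $q^d=q_1^{d_1}\cdots q_m^{d_m}$. The group $S_k$ acts on $\overline M_{m+k}$ and on $L^d$ by relabelling the last $k$ points. For $\sigma\in S_k$ put

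$$
Z_{m,\sigma}(q)=\sum_{d\in\mathbb N^m}q^d\sum_{h\ge0}(-1)^h\operatorname{tr}\big(\sigma\mid H^h(\overline M_{m+k},L^d)\big).
$$

When $k=0$ we write simply $Z_m(q)$. The permutation-equivariant correlator is

$$
\Big\langle\frac1{1-q_1L},\dots,\frac1{1-q_mL}\Big\rangle_{0,m}(\nu)
=\sum_{k\ge0}\frac1{k!}\sum_{\sigma\in S_k}Z_{m,\sigma}(q)\prod_{r\ge1}\nu_r^{\ell_r(\sigma)},
\tag{1}
$$

where $\ell_r(\sigma)$ is the number of $r$-cycles of $\sigma$.

This is the definition in [M], written out with the Frobenius characteristic [Mac, I.7]. In [M], $\nu_r$ is the virtual representation of $S_r$ whose character is $r$ on $r$-cycles and $0$ elsewhere, and multiplication is induction. A virtual $S_k$-module $W$ is therefore equal to $\frac1{k!}\sum_\sigma\operatorname{tr}(\sigma\mid W)\prod_r\nu_r^{\ell_r(\sigma)}$.

Put

$$
A_r(q)=1+\sum_{i=1}^m\frac{q_i^r}{1-q_i^r}.
$$

**Theorem.** *For every $m\ge3$,*

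$$
\Big\langle\frac1{1-q_1L},\dots,\frac1{1-q_mL}\Big\rangle_{0,m}(\nu)
=\frac{A_1(q)^{m-3}}{\prod_{i=1}^m(1-q_i)}\,
\exp\Big(\sum_{r\ge1}\frac{\nu_r}{r}A_r(q)\Big).
$$

Taking $m=n+2$ and $q_{n+1}=q_{n+2}=0$ gives exactly Milanov's theorem [M, §1.3]: for all $n\ge1$,

$$
\begin{aligned}
&\Big\langle\frac1{1-q_1L},\dots,\frac1{1-q_nL},1,1\Big\rangle_{0,n+2}(\nu)\\
&\quad=\frac{1}{\prod_{i=1}^n(1-q_i)}\Big(1+\sum_{i=1}^n\frac1{q_i^{-1}-1}\Big)^{n-1}
\exp\bigg(\sum_{r\ge1}\frac{\nu_r}r\Big(1+\sum_{i=1}^n\frac1{q_i^{-r}-1}\Big)\bigg).
\end{aligned}
$$

### Previous work

Without the group action, Pandharipande [P] proved that $L^d$ has no higher cohomology. He also found the recursion for its Euler characteristic that is now called the K-theoretic string equation. Lee [L] obtained the closed formula for $Z_m$. Polishchuk and Rains [PR] described the algebra $\bigoplus_dH^0(\overline M_m,L^d)$ by generators and relations.

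Givental introduced the equivariant theory. He computed its one-point function, the small $J$-function, from Kapranov's model of $\overline M_N$ [G1]. He also proved an ancestor–descendant correspondence [G2], which Tang [T] extended.

Milanov's proof uses the equivariant string, dilaton and WDVV equations, the $S$-matrix, and the ancestor–descendant correspondence to construct a solution of an integrable hierarchy. He then substitutes the small $J$-function and evaluates the flows by residues. One can instead combine [G1], [G2] and [L] directly, but that leaves the equivariant work inside Givental's two theorems.

The recent preprint [SD] concerns permutation-equivariant string and dilaton equations and cites [M]. I have not had access to its text. For a point in genus zero, a string equation that forgets a whole cycle would give the trace identity (4) below. I therefore claim no priority for that identity, or for allowing all $m$ of the variables $q_i$ to be nonzero.

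### What is new

The contribution is the proof. We split the exact sequences behind the ordinary string equation [P, §§2–3] by explicit sections, and observe that $S_k$ permutes the products of these sections. This gives an isomorphism of representations in each cohomological degree, formula (3) below, of which Milanov's formula is the character.

The one geometric lemma forgets a single point and involves no group action. It is the classical partial fraction expansion, carried out in families. The proof needs no equivariant string equation, fixed-point formula, resolution of singularities or vanishing theorem for $L^d$. It uses no result of [M], [G1] or [G2], and Lee's formula is proved along the way.

### Standard facts used

Besides Hirzebruch–Riemann–Roch, we use only the following basic facts about $\overline M_N$. See [K], and also [P, Lemma 1] for (F3).

**(F1)** $\overline M_N$ is smooth and projective of dimension $N-3$. Forgetting marked points, so that at least three remain, and stabilizing gives a contraction of curves. These contractions exist in families and are compatible with composition and relabelling.

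**(F2)** The map $\pi:\overline M_N\to\overline M_{N-1}$ forgetting $p_N$ is the universal curve. Its marked sections are disjoint divisors $D_1,\dots,D_{N-1}$. The divisor $D_i$ consists of the curves with a component whose only special points are $p_i$, $p_N$ and one node. The fibres of $\pi$ are connected nodal curves of genus zero, so $\pi^*:H^*(\overline M_{N-1},E)\to H^*(\overline M_N,\pi^*E)$ is an isomorphism for every line bundle $E$.

**(F3)** Pulling back cotangent vectors along the contraction gives a map $s_i:\pi^*L_i\to L_i$ whose zero divisor is $D_i$.

## 2. A partial fraction basis

For $N\ge m$ consider the ring

$$
R_N=\bigoplus_{d\in\mathbb N^m}H^*(\overline M_N,L^d),
$$

graded by $d$ and by cohomological degree. Pullback by $\pi$, followed by $s^d=\bigotimes_i s_i^{d_i}:\pi^*L^d\to L^d$, is a homomorphism of graded rings $R_{N-1}\to R_N$.

For each $i\le m$, fix an index $i'\le m$ with $i'\ne i$. Let $i\le m<j\le N$. Forgetting all marked points except $p_i,p_j,p_{i'}$ gives a contraction $z:C\to\mathbb P^1$. Normalize it so that these three points go to $0,1,\infty$ respectively, and define

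$$
x_{ij}=dz|_{p_i}\in H^0(\overline M_N,L_i).
$$

For orientation, suppose $C=\mathbb P^1$ has a coordinate $t$ with $p_{i'}=\infty$. Then $x_{ij}=dt|_{p_i}/(p_j-p_i)$. So the powers of $x_{ij}$ are the partial fractions in the variable $p_j$ with pole at $p_i$.

These sections have three properties.

* **(a)** For $j<N$, the map $R_{N-1}\to R_N$ sends $x_{ij}$ to $x_{ij}$.
* **(b)** A permutation $\sigma$ of $\{m+1,\dots,N\}$ sends $x_{ij}$ to $x_{i\sigma(j)}$.
* **(c)** The section $x_{iN}$ vanishes nowhere on $D_i$.

Properties (a) and (b) follow from (F1) and the chain rule. For (c), take a curve in $D_i$. The component carrying $p_i$ and $p_N$ has $p_{i'}$ on the other side of its node. Hence $z$ maps this component isomorphically to $\mathbb P^1$, and $dz|_{p_i}\ne0$.

**Lemma.** *For $N>m$, the ring $R_N$ is a free $R_{N-1}$-module with basis*

$$
B_N=\{1\}\cup\{x_{iN}^{\,a}:1\le i\le m,\ a\ge1\}.
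$$

*Proof.* Fix $d\in\mathbb N^m$, and let $e_1,\dots,e_m$ be the unit vectors. For $c\in\mathbb N^m$ with $c\le d$ componentwise, put

$$
F_c=L^d\Big(-\sum_{l=1}^m(d_l-c_l)D_l\Big)\subset L^d .
$$

These sheaves increase with $c$, and $F_d=L^d$. By (F3), $s^d$ identifies $\pi^*L^d$ with $F_0$. Also by (F3), for $1\le a\le d_i$ we have a map

$$
\mu_{i,a}=x_{iN}^{\,a}\,s^{d-ae_i}:\ \pi^*L^{d-ae_i}\longrightarrow F_{ae_i}.
$$

By (c), it is an isomorphism near $D_i$.

We show by induction on $c_1+\dots+c_m$ that $s^d$ and the $\mu_{i,a}$ induce an isomorphism

$$
H^*(\overline M_{N-1},L^d)\ \oplus\ \bigoplus_{i=1}^m\bigoplus_{a=1}^{c_i}H^*(\overline M_{N-1},L^{d-ae_i})
\ \xrightarrow{\ \sim\ }\ H^*(\overline M_N,F_c).
\tag{2}
$$

The case $c=d$ is the degree-$d$ part of the lemma. The case $c=0$ is (F2).

If $c\ne0$, choose $i$ with $a:=c_i>0$ and consider the exact sequence

$$
0\to F_{c-e_i}\to F_c\to F_c|_{D_i}\to0 .
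$$

Since the $D_l$ are disjoint, $F_c$ agrees with $F_{ae_i}$ near $D_i$. So $\mu_{i,a}$ restricts to an isomorphism $\pi^*L^{d-ae_i}|_{D_i}\to F_c|_{D_i}$. Since $\pi$ maps $D_i$ isomorphically onto $\overline M_{N-1}$, the composite

$$
H^*(\overline M_{N-1},L^{d-ae_i})\xrightarrow{\ \mu_{i,a}\circ\pi^*\ }H^*(\overline M_N,F_c)\longrightarrow H^*(D_i,F_c|_{D_i})
$$

is an isomorphism. The long exact cohomology sequence therefore splits, giving

$$
H^*(\overline M_N,F_c)=H^*(\overline M_N,F_{c-e_i})\oplus H^*(\overline M_{N-1},L^{d-ae_i}),
$$

with the second summand embedded by $\mu_{i,a}\circ\pi^*$. This is the induction step. ∎

## 3. Proof of the Theorem

**Step 1: the representation.** Apply the lemma for $N=m+1,\dots,m+k$ and use (a). We find that $R_{m+k}$ is a free $R_m$-module whose basis consists of the products

$$
b_{m+1}\cdots b_{m+k},\qquad b_j\in B_j .
$$

The group $S_k$ acts on $R_{m+k}$ by ring automorphisms. It fixes $R_m$ pointwise, because the map forgetting all $k$ points and the associated contraction do not depend on their labels. By (b), it permutes the basis.

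Let $V$ be the $\mathbb N^m$-graded vector space with one basis vector in degree $0$ and one in each degree $ae_i$, for $a\ge1$ and $1\le i\le m$. We have shown that

$$
R_{m+k}\cong R_m\otimes V^{\otimes k},
\tag{3}
$$

where $S_k$ acts trivially on $R_m$ and permutes the factors of $V^{\otimes k}$. The isomorphism preserves both gradings, with $V$ in cohomological degree zero.

A basis tensor of $V^{\otimes k}$ is fixed by $\sigma$ exactly when its factors are constant along each cycle of $\sigma$. An $r$-cycle therefore contributes the factor $1+\sum_i\sum_{a\ge1}q_i^{ra}=A_r(q)$ to the graded trace. Hence

$$
Z_{m,\sigma}(q)=Z_m(q)\prod_{r\ge1}A_r(q)^{\ell_r(\sigma)}.
\tag{4}
$$

**Step 2: the factor $Z_m$.** We recover Lee's formula [L] by a symmetry and degree argument of the kind used in [P, §3]. Put $u_i=q_i/(1-q_i)$. Since $1-q_iL_i=(1-q_i)\big(1-u_i(L_i-1)\big)$, we have

$$
Z_m(q)=\frac{P_m(u)}{\prod_i(1-q_i)},\qquad
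P_m(u)=\sum_{a\in\mathbb N^m}u^a\,\chi\Big(\overline M_m,\prod_i(L_i-1)^{a_i}\Big).
$$

The series $P_m$ is symmetric. It is a polynomial of degree at most $\dim\overline M_m=m-3$, by Hirzebruch–Riemann–Roch, because $\operatorname{ch}(L_i-1)$ has no term of degree zero.

We claim that $P_m=(1+u_1+\dots+u_m)^{m-3}$. This holds for $m=3$, as $\overline M_3$ is a point. Assume it holds for $m$. Identity (4) with $k=1$ says that

$$
P_{m+1}(u_1,\dots,u_m,0)=(1+u_1+\dots+u_m)\,P_m(u_1,\dots,u_m).
$$

So the symmetric polynomial $P_{m+1}-(1+u_1+\dots+u_{m+1})^{m-2}$ vanishes at $u_{m+1}=0$, and is thus divisible by $u_1\cdots u_{m+1}$. Its degree is at most $m-2$, so it is zero. This proves the claim, that is,

$$
Z_m(q)=\frac{A_1(q)^{m-3}}{\prod_i(1-q_i)}.
\tag{5}
$$

**Step 3: summation.** The group $S_k$ has $k!/\prod_r r^{\ell_r}\ell_r!$ elements of cycle type $(\ell_1,\ell_2,\dots)$. By (4), the correlator (1) therefore equals

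$$
Z_m(q)\prod_{r\ge1}\sum_{\ell\ge0}\frac1{\ell!}\Big(\frac{\nu_rA_r(q)}r\Big)^{\ell}
=Z_m(q)\exp\Big(\sum_{r\ge1}\frac{\nu_r}rA_r(q)\Big).
$$

Substituting (5) proves the Theorem. ∎

## 4. Two consequences and an example

**Permutation representations.** By (3), each $H^0(\overline M_{m+k},L^d)$ is a permutation representation of $S_k$. The stabilizers of its basis elements are Young subgroups.

**Permuting the first $m$ points as well.** Replace $x_{ij}$ by its average over the $m-1$ choices of $i'$. All choices give the same restriction of $x_{iN}$ to $D_i$, so (a)–(c) still hold and the proof is unchanged. Now $\tau\in S_m$ sends $x_{ij}$ to $x_{\tau(i)j}$. Thus (3) becomes $S_m\times S_k$-equivariant, where $S_m$ acts naturally on $R_m$ and permutes the indices $i$ in each copy of $V$.

**Example.** Take $m=3$, $k=2$ and $d=(1,1,0)$. Then $R_3=\mathbb C[y_1,y_2,y_3]$, where $y_i$ spans the line $L_i$ over the point $\overline M_3$. Our basis of $H^0(\overline M_5,L_1\otimes L_2)$ is

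$$
y_1y_2;\qquad y_2x_{14},\ y_2x_{15};\qquad y_1x_{24},\ y_1x_{25};\qquad x_{14}x_{25},\ x_{24}x_{15}.
$$

The dimension is $7$, in agreement with the table in [P]. The transposition $(4\,5)$ fixes the first element and swaps the two members of each pair. Its trace is $1$, which is the coefficient of $q_1q_2$ in $A_2(q)/\prod_i(1-q_i)$.

## References

[G1] A. Givental, *Permutation-equivariant quantum K-theory I. Definitions. Elementary K-theory of $\overline M_{0,n}/S_n$*, Mosc. Math. J. 17 (2017), 691–698.

[G2] A. Givental, *Permutation-equivariant quantum K-theory VII. General theory*, arXiv:1510.03076.

[K] F. Knudsen, *The projectivity of the moduli space of stable curves, II and III*, Math. Scand. 52 (1983), 161–199 and 200–212.

[L] Y.-P. Lee, *A formula for Euler characteristics of tautological line bundles on the Deligne–Mumford moduli spaces*, Internat. Math. Res. Notices 1997, no. 8, 393–400.

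[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[M] T. Milanov, *K-theoretic Heisenberg algebras and permutation-equivariant Gromov–Witten theory*, arXiv:2403.14964.

[P] R. Pandharipande, *The symmetric function $h^0(\overline M_{0,n},\mathcal L_1^{x_1}\otimes\cdots\otimes\mathcal L_n^{x_n})$*, arXiv:alg-geom/9604021.

[PR] A. Polishchuk and E. Rains, *Algebra of global sections of $\psi$-bundles on $\overline M_{0,n}$*, arXiv:2405.21062.

[SD] *Permutation-equivariant String and Dilaton equations in quantum K-theory*, preprint, arXiv:2612.09614.

[T] D. Tang, *Two reconstruction theorems in permutation equivariant quantum K-theory*, arXiv:2411.07487.
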